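\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title{Recovery of Anisotropic Electromagnetic Parameters\\ from One and Two Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inverse boundary value problem for the time-harmonic Maxwell's equations on a compact $3$-manifold, with permittivity and permeability given by two unrelated Riemannian metrics. Call a boundary point \emph{axial} if the medium at that point is invariant under rotations about the normal. We prove that the impedance map at one frequency, measured on an open part of the boundary, determines the Taylor series of both metrics at every non-axial point of that part. Two frequencies determine them at every point of it, with no condition on the medium. For real-analytic media we then obtain global uniqueness: two frequencies, or one frequency and one non-axial point, determine the manifold and both metrics up to a single diffeomorphism. The exception is genuine. We give explicit real-analytic media in a ball which have the impedance map of the vacuum at a prescribed frequency and are not related to the vacuum by any diffeomorphism.
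\end{abstract}

\noindent\textbf{Keywords:} Maxwell's equations, inverse problems, anisotropic media, boundary determination, non-uniqueness, partial data.

\section{Introduction}

Let $M$ be a compact, connected, oriented smooth $3$-manifold with nonempty boundary. A \emph{medium} on $M$ is a pair $(\ep,\mu)$ of smooth Riemannian metrics. In coordinates, the electric permittivity and magnetic permeability are the matrices $\sqrt{|\ep|}\,\ep^{-1}$ and $\sqrt{|\mu|}\,\mu^{-1}$, where $|\cdot|$ is the determinant. Every pair of positive definite matrix fields arises in this way. At frequency $\omega>0$, Maxwell's equations for the $1$-forms $E$ and $H$ read
\begin{equation}\label{Max}
\dd H=\omega\ast_\ep E,\qquad \dd E=\omega\ast_\mu H .
\end{equation}
Here $H$ is $i$ times the magnetic field, which makes the coefficients real.

Let $\iota:\partial M\to M$ be the inclusion and let $\Gamma\subset\partial M$ be open and nonempty. We impose $\iota^*H=F$, where $F$ belongs to the space $\Omega^1_c(\Gamma)$ of smooth $1$-forms with compact support in $\Gamma$. For $\omega$ outside a discrete set there is a unique solution $(E_F,H_F)$, and the local impedance map is
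\[
\Lambda^\Gamma_\omega F=\iota^*E_F|_\Gamma .
\]
Pulling back both metrics by a diffeomorphism that fixes $\Gamma$ does not change $\Lambda_\omega^\Gamma$. Our aim is to decide when this is the only ambiguity, first at the boundary and then in the interior.

\subsection{Literature Review}

For the conductivity equation, boundary determination is due to Kohn and Vogelius \cite{KV} and, in the anisotropic case, to Lee and Uhlmann \cite{LeeU}. Lassas and Uhlmann \cite{LasU} recovered real-analytic manifolds from local data, and a recent preprint of OpenAI \cite{OA} announces uniqueness for smooth metrics at zero frequency. For scalar equations at a fixed nonzero frequency, \cite{DEHKN} gives counterexamples outside the analytic class and proves uniqueness inside it. All of these problems involve one metric.

For Maxwell's equations with scalar parameters, global uniqueness is proved in \cite{OPS} and boundary determination in \cite{Mc,JM}. The anisotropic global results known to us assume that $\ep$ and $\mu$ are conformal to each other. They include \cite{KLS} in the time domain, \cite{KSU} on admissible manifolds, and \cite{Liu} for real-analytic coefficients.

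The closest earlier work is that of Holman and Torega \cite{HT}, who treat two unrelated metrics; our $\ep,\mu$ are their $\hat\ep^{-1},\hat\mu^{-1}$. They recover $\iota^*\ep$ and $\iota^*\mu$. They also recover the full boundary values, in boundary normal coordinates for $\ep$, at points where $\iota^*\ep$ and $\iota^*\mu$ are not proportional \cite[Theorem 4]{HT}. Finally, \cite[Theorem 5]{HT} states that all normal derivatives are determined whenever the boundary values agree. We shall see that this last statement needs a further hypothesis.

In the Born approximation at the vacuum, Arens and Sylvester \cite{AS} showed that the non-scattering perturbations are described by four functions. Three come from diffeomorphisms, and the role of the fourth was left open.

\subsection{Summary of Current Work}

Section \ref{back} collects the background, and Section \ref{res} states the results. In Section \ref{non} we construct media that cannot be distinguished from the vacuum at one frequency. They show that an extra freedom of the kind found in \cite{AS} survives in the nonlinear problem, even in the analytic class. They also contradict \cite[Theorem 5]{HT} as stated.

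Section \ref{layer} derives an integral identity in which each metric is compared in its own boundary normal coordinates, and the mismatch between the two coordinate systems appears as a separate term. In Section \ref{normal} we evaluate this term. At one frequency this gives the boundary values and all normal derivatives at every non-axial point. Where $\iota^*\ep$ and $\iota^*\mu$ are not proportional, this is the conclusion asserted in \cite{HT}, which we prove independently. The other non-axial points are new, as is the unconditional result for two frequencies.

Section \ref{glob} proves global uniqueness for real-analytic media. To our knowledge it is the first such theorem for two unrelated metrics. We do not address interior uniqueness for media that are only smooth.

\section{Background material}\label{back}

For a pair of $1$-forms $U=(E,H)$ and a pair of $2$-forms $J=(J_1,J_2)$, put
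\[
\mathcal PU=(\dd H-\omega\ast_\ep E,\ \dd E-\omega\ast_\mu H),\qquad
\langle J,U\rangle=\int_M J_1\wedge E+J_2\wedge H .
\]
Stokes' theorem gives
\begin{equation}\label{green}
\langle\mathcal PU,U'\rangle-\langle\mathcal PU',U\rangle=\int_{\partial M}E\wedge H'-E'\wedge H .
\end{equation}
In particular, we have the reciprocity relation $\int_\Gamma\Lambda^\Gamma_\omega F\wedge F'=\int_\Gamma\Lambda^\Gamma_\omega F'\wedge F$.

The frequency is \emph{non-resonant} if zero is the only smooth solution of \eqref{Max} with $\iota^*H=0$. This is assumed whenever an impedance map occurs in a hypothesis. We use three standard facts.
\begin{itemize}
\item[(F1)] If $\omega$ is non-resonant, then $\mathcal PU=J$, $\iota^*H=F$ has a unique smooth solution for all smooth $J,F$. It depends continuously on them in the $C^\infty$ topology \cite{Weck,Weber,Leis}.
\item[(F2)] Distributional solutions of \eqref{Max} are smooth in the interior, and real-analytic where the medium is. Indeed $\dd\ast_\ep E=\dd\ast_\mu H=0$, so $U$ solves an elliptic system whose principal part consists of the two Hodge Laplacians.
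\item[(F3)] Let $U$ be a smooth solution of \eqref{Max} in a connected relatively open subset of $M$. If $\iota^*E=\iota^*H=0$ on a nonempty open piece of $\partial M$ in that set, then $U=0$. This follows by extension by zero and unique continuation \cite{Leis,EY}.
\end{itemize}

\subsection{Notation and identities}

For a metric $g$, let $\tilde g=\iota^*g$ and let $N_g$ be the inward unit normal vector. At the boundary, $g^{-1}=\tilde g^{-1}+N_g\otimes N_g$. Inner products are extended bilinearly to complex vectors and covectors.

\begin{definition}
A boundary point is \emph{axial} for $(\ep,\mu)$ if, at that point, $\tilde\mu$ is a multiple of $\tilde\ep$ and $N_\mu$ is a multiple of $N_\ep$.
\end{definition}

These are four scalar conditions, and they force $\ep^{-1}\mu$ to have a repeated eigenvalue. A point where the three eigenvalues are distinct, called a biaxial point, is therefore never axial.

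We compare $(M,\ep,\mu)$ with a second medium $(M',\ep',\mu')$, whose impedance map is $\Lambda'^{\,\Gamma}_\omega$. The set $\Gamma$ is a common open subset of both boundaries, with the same orientation. A chart $O\subset\mathbb R^2$ of $\Gamma$ gives boundary normal coordinates $y=(x,z)$, $z\ge0$, for $\ep$ in $M$ and for $\ep'$ in $M'$. We use them to place all four metrics on one collar, and take $\dd y=\dd x^1\wedge\dd x^2\wedge\dd z$ to be positive. The media \emph{have the same jet} at $x\in\Gamma$ if
\[
\partial_z^j\ep(x,0)=\partial_z^j\ep'(x,0),\qquad \partial_z^j\mu(x,0)=\partial_z^j\mu'(x,0)\qquad\text{for all }j\ge0 .
\]

We identify a vector $X$ with the $2$-form $X\lrcorner\,\dd y$. Then, for $1$-forms $\alpha,\beta$, $2$-forms $X,X'$ and a vector $W$,
\begin{equation}\label{vec}
\ast_g\alpha=\sqrt{|g|}\,g^{-1}\alpha,\qquad \alpha\wedge\beta=\alpha\times\beta,\qquad X\wedge(W\lrcorner X')=\det(W,X,X')\,\dd y .
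\end{equation}
For $\xi\in\mathbb R^2\setminus\{0\}$, let $\zeta_g=\xi+\lambda_g\,\dd z$ be the covector at $(x,0)$ with $\langle\zeta_g,\zeta_g\rangle_g=0$ and $\operatorname{Im}\lambda_g>0$. Computing in boundary normal coordinates for $g$ gives
\begin{equation}\label{null}
g^{-1}\zeta_g=\tilde g^{-1}\xi+i|\xi|_{\tilde g}N_g .
\end{equation}

\section{Results}\label{res}

We begin with the counterexample, since it explains the hypotheses of the other theorems. A dot denotes the derivative of a function of one variable.

\begin{theorem}[Non-uniqueness at one frequency]\label{T1}
Let $M$ be the closed unit ball, with Euclidean metric $e$ and radial variable $r$, and let $\omega$ be non-resonant for the vacuum $(e,e)$. Let $f$ be a smooth even function on $[-1,1]$ with
\[
f>0,\qquad \ddot f+\omega^2f>0,\qquad f(1)=1,\qquad \dot f(1)=0 .
\]
Let $\Theta$ be the radial map $r\mapsto\rho(r)=r+\omega^{-1}\arctan\big(\dot f/(\omega f)\big)$. Then
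\[
\ep_f=f^{-4}e,\qquad \mu_f=\big(f^2+\omega^{-2}\dot f^2\big)^2\,\Theta^*e
\]
is a medium for which $\omega$ is non-resonant, and its impedance map $\Lambda_\omega^{\partial M}$ equals that of the vacuum. The medium is real-analytic if $f$ is, and equals the vacuum near $\partial M$ if $f=1$ near $r=1$. Moreover:
\begin{itemize}
\item[(a)] If $f\not\equiv1$, no diffeomorphism relates $(\ep_f,\mu_f)$ to the vacuum.
\item[(b)] Let $\kappa\ge1$ be an integer and $f=1+\delta(1-r^2)^{\kappa+2}$, with $\delta\neq0$ small. In boundary normal coordinates for $\ep_f$ and $e$, the normal derivatives of orders $0,\dots,\kappa-1$ of both metrics agree with those of the vacuum at $z=0$, but $\partial_z^\kappa\mu_f$ does not.
\end{itemize}
\end{theorem}
\begin{proof} This is done in Section \ref{pT1}. \end{proof}

\begin{theorem}[Boundary recovery at one frequency]\label{T2}
Suppose $\Lambda^\Gamma_\omega=\Lambda'^{\,\Gamma}_\omega$ for one $\omega>0$. Then the media have the same jet at every point of $\Gamma$ in the closure of the set of non-axial points of $(\ep,\mu)$.
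\end{theorem}
\begin{proof} This is done in Section \ref{pT2}. \end{proof}

Equality of the boundary values is part of the conclusion, and nothing is assumed about the second medium. The theorem covers all biaxial media. One example is a crystal face cut perpendicular to an optic axis, where $\tilde\ep$ and $\tilde\mu$ are proportional throughout. Remark \ref{sharp} shows that the set of excluded boundary values cannot be made smaller.

\begin{theorem}[Boundary recovery at all points]\label{T3}
Suppose $\Lambda^\Gamma_\omega=\Lambda'^{\,\Gamma}_\omega$, and that one of the following holds.
\begin{itemize}
\item[(i)] The impedance maps also agree at a second positive frequency.
\item[(ii)] The functions $|\mu|/|\ep|$ and $|\mu'|/|\ep'|$ agree to infinite order along $\Gamma$.
\item[(iii)] Near $\Gamma$, $\mu$ is conformal to $\ep$ and $\mu'$ is conformal to $\ep'$.
\end{itemize}
Then the media have the same jet at every point of $\Gamma$.
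\end{theorem}
\begin{proof} This is done in Section \ref{pT2}. \end{proof}

\begin{theorem}[Global recovery of real-analytic media]\label{T4}
Let both manifolds and all four metrics be real-analytic in the interior and up to $\Gamma$, with the same analytic structure on $\Gamma$. Suppose $\Lambda^\Gamma_\omega=\Lambda'^{\,\Gamma}_\omega$. Suppose also that $\Gamma$ contains a non-axial point of $(\ep,\mu)$, or that one of (i)--(iii) holds. Then there is a diffeomorphism $\Psi:M\to M'$ with
\[
\Psi|_\Gamma=\mathrm{id},\qquad \Psi^*\ep'=\ep,\qquad \Psi^*\mu'=\mu .
\]
\end{theorem}
\begin{proof} This is done in Section \ref{pT4}. \end{proof}

By Theorems \ref{T1} and \ref{T4}, the number of frequencies needed to determine an arbitrary real-analytic medium is exactly two.

\section{Radial media and non-uniqueness result}\label{non}

Let $\gamma$, $\sigma$ and $\star$ be the metric, area form and Hodge star of the unit sphere. If $g=A_g(r)^2\dd r^2+R_g(r)^2\gamma$ and $\alpha$ is a $1$-form on the sphere, then
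\[
\ast_g\alpha=-A_g\,\dd r\wedge\star\alpha,\qquad \ast_g\sigma=A_gR_g^{-2}\,\dd r .
\]
Let $Y$ be a spherical harmonic of degree $l\ge1$, so that $\dd\star\dd Y=-LY\sigma$ with $L=l(l+1)$. Suppose $\ep$ and $\mu$ both have the above form. Then
\begin{equation}\label{mode}
H=u(r)\star\dd Y,\qquad E=\omega^{-1}\ast_\ep\dd H=-\omega^{-1}\big(A_\ep^{-1}\dot u\,\dd Y+LA_\ep R_\ep^{-2}uY\,\dd r\big)
\end{equation}
solves \eqref{Max} for $r>0$ exactly when
\begin{equation}\label{TM}
\frac{d}{dr}\big(A_\ep^{-1}\dot u\big)+\omega^2A_\mu u=LA_\ep R_\ep^{-2}u .
\end{equation}
Exchanging $(E,\ep)$ with $(H,\mu)$ gives solutions with $E=v(r)\star\dd Y$, where
\begin{equation}\label{TE}
\frac{d}{dr}\big(A_\mu^{-1}\dot v\big)+\omega^2A_\ep v=LA_\mu R_\mu^{-2}v .
\end{equation}
These are the classical transverse magnetic and transverse electric modes. In the vacuum both equations become $\ddot S+\omega^2S=Lr^{-2}S$. We take $S(r)=rj_l(\omega r)$, with $j_l$ the spherical Bessel function, so that $Z=S\star\dd Y$ is smooth in the ball. The idea is to reduce \eqref{TM} and \eqref{TE} to the vacuum equation by two different Liouville transformations.

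\subsection{Proof of Theorem \ref{T1}}\label{pT1}

Put $p=(f^2+\omega^{-2}\dot f^2)^{1/2}$ and $A=f(f+\omega^{-2}\ddot f)>0$. Differentiation gives
\begin{equation}\label{prho}
p\dot p=A\dot f/f,\qquad \dot\rho=A/p^2 .
\end{equation}
The function $\rho$ is odd, with $\dot\rho>0$ and $\rho(1)=1$. Hence $\Theta$ is a diffeomorphism of the ball, analytic if $f$ is. Thus $(\ep_f,\mu_f)$ is a medium, with
\[
A_\ep=f^{-2},\qquad R_\ep=rf^{-2},\qquad A_\mu=A,\qquad R_\mu=p^2\rho .
\]

Let $u=S/f$. Then $A_\ep^{-1}\dot u=f\dot S-\dot fS$, and the left side of \eqref{TM} is
\[
f\ddot S-\ddot fS+(\omega^2f+\ddot f)S=Lfr^{-2}S .
\]
This equals the right side. Next let $v=p\,S(\rho)$. From \eqref{prho},
\[
A^{-1}\dot v=\frac{\dot S(\rho)}{p}+\frac{\dot f}{fp}S(\rho),\qquad
\frac{d}{dr}\Big(\frac{\dot f}{fp}\Big)+\frac{\omega^2p}{f^2}
=\frac{\omega^2A}{f^2p}-\frac{A\dot f^2}{f^2p^3}=\frac{\omega^2A}{p^3}.
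\]
When the first expression is differentiated, the terms containing $\dot S(\rho)$ cancel by \eqref{prho}. The left side of \eqref{TE} is therefore
\[
Ap^{-3}(\ddot S+\omega^2S)(\rho)=LAp^{-3}\rho^{-2}S(\rho),
\]
which equals the right side.

The two modes have $H=Z/f$ and $E=p\,\Theta^*Z$ respectively, so they are smooth at the origin. At $r=1$ we have $f=p=\rho=1$ and $\dot f=0$, and hence
\[
(u,A_\ep^{-1}\dot u)=(v,A_\mu^{-1}\dot v)=(S,\dot S).
\]
By \eqref{mode}, every mode has the same tangential traces as the corresponding vacuum mode.

Non-resonance of the vacuum gives $S(1)\dot S(1)\ne0$. So the traces $\iota^*H$ of the modes are nonzero multiples of $\star\dd Y$ and $\dd Y$, and these span a dense space of $1$-forms on the sphere. Take any smooth solution for $(\ep_f,\mu_f)$, and the vacuum solution with the same $\iota^*H$. Pairing each with the modes of its own medium in \eqref{green} shows that they have the same $\iota^*E$. For $\iota^*H=0$, this and (F3) prove non-resonance. For general data it proves that the impedance maps agree.

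The scalar curvature of $\ep_f$ is $-8f^5\Delta_e(1/f)$. A radial harmonic function in the ball is constant, so $\ep_f$ is flat only if $f\equiv1$. This proves (a).

In (b), the $\ep_f$-distance to the boundary is $z=1-r+O(z^{\kappa+3})$. We have $A_\ep=1+O(z^{\kappa+2})$, and both $R_\ep$ and $R_\mu$ equal $1-z+O(z^{\kappa+1})$. On the other hand,
\[
A_\mu=1+2^{\kappa+2}(\kappa+2)(\kappa+1)\,\delta\,\omega^{-2}z^\kappa+O(z^{\kappa+1}).
\]
This proves (b). \qed

\begin{remark}\label{sharp}
Every axial boundary value occurs in a medium whose jet is not determined at one frequency. Such a value is described by numbers $a,c>0$ with $\tilde\mu^{-1}=a^2\tilde\ep^{-1}$ and $N_\mu=cN_\ep$. For $(\ep_f,\mu_f)$ we have $a=1$ and $1/c=1+\omega^{-2}\ddot f(1)$.

Every $c>0$ occurs. Indeed, take $f=1+\delta^2\psi((1-|r|)/\delta)$ with $\delta>0$ small, where $\psi\in C_c^\infty([0,1))$ satisfies $\psi(0)=\dot\psi(0)=0$ and $\ddot\psi>-\omega^2$, and $\ddot\psi(0)$ is prescribed. If $c\neq1$, the boundary values already differ from those of the vacuum. For $c=1$ use (b). Finally, replacing $(\ep,\mu)$ by $(t^2\ep,t^{-2}\mu)$ in both media replaces solutions by $(E,tH)$, and multiplies $a$ and $c$ by $t^2$.
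\end{remark}

\begin{remark}
Part (b) contradicts \cite[Theorem 5]{HT}. The step that appears to fail is \cite[Theorem 14]{HT}. It is proved by analogy with an argument that treats the undifferentiated term of Maxwell's equations as a remainder. For the modes \eqref{TE}, however, $H$ is one order larger than $E$ in the tangential frequency.
\end{remark}

\section{Boundary Layers and an Integral Identity}\label{layer}

We test the impedance map with oscillating solutions that concentrate at the boundary, a method developed for scalar equations in \cite{KV,KY}. Fix $\xi\in\mathbb R^2\setminus\{0\}$, let $h>0$ be small, and put $t=z/h$. A \emph{profile} is a form in the basis $\dd x^1,\dd x^2,\dd z$ whose coefficients are smooth functions of $x\in O$ with values in the Schwartz functions of $t\ge0$. Put
\[
\dd_0=i\xi\wedge{}+\dd z\wedge\partial_t,
\]
and let $\ast_g^0$ be the Hodge star of $g(x,0)$.

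\begin{lemma}\label{Llayer}
Let $E_0=\zeta_\ep e^{i\lambda_\ep t}$. There is a profile $H_1$ with
\begin{equation}\label{H1}
\dd_0H_1=\omega\ast^0_\ep E_0,\qquad \dd_0\ast^0_\mu H_1=0,
\end{equation}
and at a given $x_0\in O$ it may be taken to be any Schwartz solution of \eqref{H1} at that point. For each $\phi\in C_c^\infty(O)$ there are smooth forms
\[
E=e^{ix\cdot\xi/h}\big(\phi E_0+O(h)\big),\qquad H=h\,e^{ix\cdot\xi/h}\big(\phi H_1+O(h)\big)
\]
such that $\mathcal P(E,H)=O(h^\infty)$ in $C^\infty$. They are supported in a fixed, arbitrarily thin collar over $\operatorname{supp}\phi$. The terms $O(h)$ are estimated in the space of profiles.
\end{lemma}

\begin{proof}
We first solve the model system
\begin{equation}\label{model}
\dd_0\alpha=J,\qquad \dd_0\ast^0_g\alpha=\varrho,\qquad\text{where }\dd_0J=0 .
\end{equation}
Choose a constant tangential vector $X$ with $i\xi(X)=1$. Then $\dd_0(X\lrcorner\,\beta)+X\lrcorner\,\dd_0\beta=\beta$ for all $\beta$. So the solutions of the first equation are $\alpha=X\lrcorner J+\dd_0\psi$. The second equation then prescribes
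\[
(\partial_t-i\lambda_g)(\partial_t-i\bar\lambda_g)\psi .
\]
Both factors have right inverses on profiles, given by variation of constants from $0$ and from $\infty$ respectively. Thus \eqref{model} can be solved without enlarging supports in $x$. At each $x$ the solution is unique up to a multiple of $\zeta_ge^{i\lambda_gt}$. Since $\dd_0\ast_\ep^0E_0=0$, this proves the claims about $H_1$.

On forms $e^{ix\cdot\xi/h}\alpha(x,t)$, the operator $h\dd$ acts as $\dd_h=\dd_0+h\dd_x$, and $\dd_h^2=0$. Expand the Hodge stars at $(x,ht)$ in powers of $h$, and consider the four residuals
\[
\dd_hE-h\omega\ast_\mu H,\qquad \dd_hH-h\omega\ast_\ep E,\qquad \dd_h\ast_\ep E,\qquad \dd_h\ast_\mu H .
\]
For $(E,H)=(\phi E_0,0)$ they are $O(h)$. Suppose they are $O(h^n)$. Applying $\dd_h$ to the first two gives $-h\omega$ times the fourth and third, which is $O(h^{n+1})$. Hence the coefficients of $h^n$ in the first two residuals are $\dd_0$-closed. By \eqref{model} we can add $h^n$ times a profile to each of $E$ and $H$ so that all residuals become $O(h^{n+1})$. For $n=1$ the profile added to $H$ may be taken to be $\phi H_1$. Borel summation and a cutoff in $z$ finish the construction.
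\end{proof}

We call these forms \emph{electric layers}. Exchanging $(E,\ep)$ with $(H,\mu)$ gives \emph{magnetic layers}. From now on $(E,H)$ is a layer for the first medium, and $(E',H')$ is the complex conjugate of a layer for the second, with the same $\xi$. Write $D=\ast_\ep E$, $B=\ast_\mu H$, $D'=\ast_{\ep'}E'$ and $B'=\ast_{\mu'}H'$.

Let $\Phi$ send each point near $O\times\{0\}$ to the point whose $\mu'$-boundary normal coordinates equal its $\mu$-boundary normal coordinates. Then $\Phi$ fixes the boundary and $\dd\Phi\,N_\mu=N_{\mu'}$. The metrics $\mu$ and $\Phi^*\mu'$ have common boundary normal coordinates, as do $\ep$ and $\ep'$. Define symmetric bilinear forms on covectors by
\[
P(\alpha,\beta)\,\dd y=\alpha\wedge(\ast_\ep-\ast_{\ep'})\beta,\qquad
Q(\alpha,\beta)\,\dd y=\alpha\wedge(\ast_\mu-\ast_{\Phi^*\mu'})\beta .
\]
Put $\Phi_\theta(y)=y+\theta(\Phi(y)-y)$, and let $K$ be the associated homotopy operator,
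\[
(K\beta)_y(X_1,\dots)=\int_0^1\beta_{\Phi_\theta(y)}\big(\Phi(y)-y,\dd\Phi_\theta X_1,\dots\big)\,d\theta .
\]
Then $\Phi^*\beta-\beta=\dd K\beta+K\dd\beta$, and $K\beta=0$ at $z=0$. We take the layers so thin that all these maps are defined on their supports.

\begin{lemma}\label{Lid}
If $\Lambda^\Gamma_\omega=\Lambda'^{\,\Gamma}_\omega$, then
\begin{equation}\label{id}
\int P(E,E')\,\dd y+\int Q(H,\Phi^*H')\,\dd y+\omega\int\big(D\wedge KB'-B\wedge KD'\big)=O(h^\infty).
\end{equation}
\end{lemma}

\begin{proof}
All equalities below hold modulo $O(h^\infty)$. By (F1), the layers agree with the exact solutions that have the same data $\iota^*H$ and $\iota^*H'$. The hypothesis and reciprocity give $\int_\Gamma E\wedge H'-E'\wedge H=0$. Stokes' theorem and \eqref{Max} then give
\[
\int P(E,E')\,\dd y+\int\big(H'\wedge B-H\wedge B'\big)=0 .
\]
Since $\dd H'=\omega D'$ and $\dd B'=0$, we may substitute
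\[
H'=\Phi^*H'-\dd KH'-\omega KD',\qquad B'=\Phi^*B'-\dd KB' .
\]
The pulled back terms give $Q(H,\Phi^*H')\,\dd y$. Integration by parts produces no boundary terms, and yields
\[
\int\dd KH'\wedge B=0,\qquad \int H\wedge\dd KB'=\omega\int D\wedge KB' .
\]
Adding these contributions gives \eqref{id}.
\end{proof}

\section{Normal Derivatives of the Two Metrics}\label{normal}

Assume $\Lambda^\Gamma_\omega=\Lambda'^{\,\Gamma}_\omega$. For $m\ge0$ and $k\ge1$, let $C(m,k)$ be the statement that, over $O$,
\[
\ep-\ep'=O(z^m),\qquad \mu-\Phi^*\mu'=O(z^m),\qquad \Phi(y)-y=O(z^k).
\]
The statement $C(0,1)$ always holds. Under $C(m,k)$, let $P_m(x)$ and $Q_m(x)$ be the coefficients of $z^m$ in $P$ and $Q$, and write
\[
\Phi(y)=y+z^kW(x)+O(z^{k+1}),\qquad W=(w,s)\in\mathbb R^2\times\mathbb R .
\]
If $k=1$, then $1+s>0$, because $\dd\Phi$ preserves inward pointing vectors.

Substitute $z=ht$ in \eqref{id} and divide by $h$. By Lemma \ref{Llayer}, the three terms have the following orders.
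\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Types of $(E,H)$ and $(E',H')$ & $P$-term & $Q$-term & $K$-term\\ \hline
electric, electric & $h^m$ & $h^{m+2}$ & $h^{k+1}$\\
magnetic, magnetic & $h^{m+2}$ & $h^m$ & $h^{k+1}$\\
electric, magnetic & $h^{m+1}$ & $h^{m+1}$ & $h^k$\\ \hline
\end{tabular}
\end{center}
In each row we divide by the lowest power of $h$ and let $h\to0$, using dominated convergence. The result has the form $\int_O\phi\,\overline{\phi'}\,T\,dx=0$, where $\phi,\phi'$ are the amplitudes of the layers. The function $T(x)$ is an integral in $t$ of the leading profiles. It is continuous and independent of the amplitudes, so it vanishes at every point.

We record the limit of the $K$-term. Suppose that, at a point $x$, a $2$-form $X$ of the first layer has leading profile $X_0e^{i\lambda t}$, and a $2$-form $X'$ of the second has leading profile $X_0'e^{-i\bar\lambda't}$. Here $\operatorname{Im}\lambda,\operatorname{Im}\lambda'>0$. Put
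\[
A_\theta=-i(\lambda-\bar\lambda')+i\theta(\xi\cdot w+\bar\lambda's).
\]
If $k\ge2$, the displacement by $\Phi_\theta$ is $o(h)$, and the product of the exponentials tends to $e^{-A_0t}$. If $k=1$ it tends to $e^{-A_\theta t}$, where $\operatorname{Re}A_\theta>0$ because $1+s>0$. In that case $\dd\Phi_\theta$ tends to $\mathrm{id}+\theta W\otimes\dd z$, which leaves $W\lrcorner X_0'$ unchanged. By \eqref{vec}, the contribution of $X\wedge KX'$ is therefore
\begin{equation}\label{Klim}
I\det(W,X_0,X_0'),\qquad
I=\begin{cases}k!\,A_0^{-k-1},&k\ge2,\\[2pt] \int_0^1A_\theta^{-2}\,d\theta=(A_0A_1)^{-1},&k=1.\end{cases}
\end{equation}
In particular $I\ne0$.

\begin{lemma}\label{Ltan}
If $C(m,k)$ holds and $m\le k$, then $C(m+1,k)$ holds.
\end{lemma}

\begin{proof}
The first row of the table gives $P_m(\zeta_\ep,\overline{\zeta_{\ep'}})=0$ for all $\xi$. Put $\xi^\perp=(-\xi_2,\xi_1)$. In boundary normal coordinates we have $|\ep|\,|\xi|^2_\ep=\ep(\xi^\perp,\xi^\perp)$, and likewise for $\ep'$. Hence, at every $z$,
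\begin{equation}\label{Pform}
\begin{split}
P\big(\xi+i|\xi|_\ep\dd z,\ \xi-i|\xi|_{\ep'}\dd z\big)
&=\big(|\xi|_\ep+|\xi|_{\ep'}\big)\big(\sqrt{|\ep|}\,|\xi|_\ep-\sqrt{|\ep'|}\,|\xi|_{\ep'}\big)\\
&=\frac{|\xi|_\ep+|\xi|_{\ep'}}{\sqrt{|\ep|}\,|\xi|_\ep+\sqrt{|\ep'|}\,|\xi|_{\ep'}}\,(\ep-\ep')(\xi^\perp,\xi^\perp).
\end{split}
\end{equation}
Divide by $z^m$ and let $z\to0$. As $\ep-\ep'$ has only tangential components, it is $O(z^{m+1})$.

For a magnetic layer, the leading profile of $\Phi^*H'$ is the conjugate of $\zeta_ge^{i\lambda_gt}$ with $g=\Phi^*\mu'$. So the second row gives $Q_m(\zeta_\mu,\overline{\zeta_{\Phi^*\mu'}})=0$. Passing to the common boundary normal coordinates of $\mu$ and $\Phi^*\mu'$ multiplies this expression by a positive factor. The same computation then gives $\mu-\Phi^*\mu'=O(z^{m+1})$.
\end{proof}

It remains to raise $k$, that is, to show that $W=0$. Assume $C(k+1,k)$, so that $\ep=\ep'$ and $\tilde\mu=\tilde\mu'$ at $z=0$. Fix $x_0\in O$, and change $x$ linearly, preserving orientation, so that $\ep(x_0,0)$ is Euclidean. At this point write $N_\mu=(b,c)$ and $N_{\mu'}=(b',c')$, with $b,b'\in\mathbb R^2$ and $c,c'>0$. From $\dd\Phi\,N_\mu=N_{\mu'}$ we get
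\begin{equation}\label{NN}
N_{\mu'}=N_\mu+cW\quad\text{if }k=1,\qquad N_{\mu'}=N_\mu\quad\text{if }k\ge2 .
\end{equation}
The next two lemmas determine the direction and the size of $W(x_0)$.

\begin{lemma}\label{Ldir}
If $W(x_0)\ne0$, there are $a>0$ and $v\in\mathbb R^2$ such that, at $x_0$,
\[
\tilde\mu^{-1}=a^2\tilde\ep^{-1},\qquad W=s\,(v,1),\qquad b=(a+c)v,\qquad b'=(a+c')v .
\]
In particular $s\ne0$, and $x_0$ is axial if and only if $v=0$.
\end{lemma}

\begin{proof}
In the third row of the table, only $D\wedge KB'$ contributes at order $h^k$. Let $|\xi|=1$ and $q=\tilde\mu^{-1}\xi/|\xi|_{\tilde\mu}$. By \eqref{null} and \eqref{Klim},
\[
\det\big((w,s),\ (\xi,i),\ (q-ib',-ic')\big)=0 .
\]
With $[\alpha,\beta]=\alpha_1\beta_2-\alpha_2\beta_1$, the real and imaginary parts are
\begin{equation}\label{reim}
s[\xi,q]=[w,b'],\qquad [w,q+c'\xi]=s[b',\xi].
\end{equation}
Suppose $\tilde\mu$ is not a multiple of the identity. Then $[\xi,q]$ vanishes at the eigenvectors of $\tilde\mu$, but not for all $\xi$. The first equation therefore gives $s=0$. The second, applied to two independent eigenvectors, gives $w=0$. This contradicts $W\ne0$.

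Hence $q=a\xi$ for some $a>0$, and the second equation gives $(a+c')w=sb'$. Put $v=b'/(a+c')$, so that $W=s(v,1)$. By \eqref{NN} we have $b'-b=(c'-c)v$, and so $b=(a+c)v$.
\end{proof}

\begin{lemma}\label{Lsize}
In the situation of Lemma \ref{Ldir}, let $R(\xi)$ be the coefficient of $z^{k+1}$ in $(\ep-\ep')(\xi^\perp,\xi^\perp)$ at $x_0$. Then
\begin{equation}\label{key}
(k+1)R(\xi)+\frac{4\omega^2s}{c'}\,\frac{1+|v|^2}{1+(v\cdot\xi)^2}=0\qquad\text{for all }|\xi|=1 .
\end{equation}
\end{lemma}

\begin{proof}
We use two electric layers, for which the $P$-term and the $K$-term both have order $h^{k+1}$. Rotate the coordinates so that $\xi=(1,0)$. Then $\zeta=\zeta_\ep=\zeta_{\ep'}=(1,0,i)$ and $v\cdot\xi=v_1$. By continuity of \eqref{key} in $\xi$, we may assume that $v_1\neq0$ or $v=0$. By \eqref{Pform}, the $P$-term contributes
\begin{equation}\label{Pterm}
R(\xi)\int_0^\infty t^{k+1}e^{-2t}\,dt=\frac{(k+1)!}{2^{k+2}}R(\xi).
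\end{equation}

Next we solve \eqref{H1} at $x_0$. Put $e_2=(0,1,0)$ and $n=\zeta(N_\mu)=b_1+ic$. We have $i\zeta\times e_2=\zeta$. Since $\mu^{-1}=a^2\tilde\ep^{-1}+N_\mu\otimes N_\mu$,
\[
\sqrt{|\mu|}=\frac1{a^2c},\qquad \langle\zeta,e_2\rangle_\mu=nb_2,\qquad
\langle\zeta,\zeta\rangle_\mu=a^2+n^2=(a-c+ib_1)(a+c)(1-iv_1).
\]
The last number is nonzero if $v_1\ne0$, and then we set $\tau=b_2/(a^2+n^2)$. If $v=0$, we set $\tau=0$. In both cases $H_1=\omega(e_2-\tau n\zeta)e^{-t}$ solves \eqref{H1}, and
\[
\ast^0_\mu H_1=\omega\beta e^{-t},\qquad \beta=\frac1c\big(e_2+\tau\,(-ic,\,b_2,\,c)\big).
\]
Let $V=(v,1)$. Then $V\times\bar\zeta=(-iv_2,\,1+iv_1,\,-v_2)$. Its scalar product with $(-ic,b_2,c)$ is $v_2(a-c+ib_1)$. Therefore
\begin{equation}\label{det}
\det(V,\bar\zeta,\beta)=\frac1c\Big(1+iv_1+\frac{v_2^2}{1-iv_1}\Big)=\frac{1+|v|^2}{c\,(1-iv_1)} .
\end{equation}
The second medium gives a vector $\beta'$ satisfying \eqref{det} with $c'$ in place of $c$.

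The leading profiles of $D$, $B/h$, $D'$ and $B'/h$ are $e^{-t}$ times $\zeta$, $\omega\beta$, $\bar\zeta$ and $\omega\overline{\beta'}$. By \eqref{Klim}, the $K$-term contributes
\[
\omega^2sI\big(\det(V,\zeta,\overline{\beta'})+\det(V,\bar\zeta,\beta)\big)
=\frac{\omega^2s\,(1+|v|^2)}{c'(1+v_1^2)}\;I\,\Big(1-iv_1+\frac{c'}{c}(1+iv_1)\Big).
\]
Here $A_0=2$. If $k\ge2$, then $c'=c$ and the last bracket equals $2$. If $k=1$, then $c'/c=1+s$ and the bracket equals $2+s+isv_1=A_1$. In both cases $I$ times the bracket equals $k!/2^k$. Adding \eqref{Pterm} and multiplying by $2^{k+2}/k!$ gives \eqref{key}.
\end{proof}

\subsection{Proof of Theorems \ref{T2} and \ref{T3}}\label{pT2}

The non-axial points form an open set, and equality of jets is a closed condition. For Theorem \ref{T2} we may therefore assume that $O$ has no axial points. For Theorem \ref{T3}, let $O$ be any chart.

We claim that $C(k+1,k)$ implies $W=0$ on $O$, which is $C(k+1,k+1)$. Suppose instead that $W(x_0)\neq0$. Then $s(x_0)\ne0$ and \eqref{key} holds.

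\emph{Non-axial points.} Here $v\ne0$. By homogeneity, \eqref{key} says that the polynomial
\[
R(\xi)\big(|\xi|^2+(v\cdot\xi)^2\big)
\]
is a nonzero multiple of $|\xi|^4$. The quadratic forms $|\xi|^2$ and $|\xi|^2+(v\cdot\xi)^2$ are irreducible over $\mathbb R$ and are not proportional. This contradicts unique factorisation.

\emph{Case (i).} The quantities $R,s,c',v$ depend only on the media. Subtracting \eqref{key} at the two frequencies gives $s=0$, a contradiction.

\emph{Case (ii).} The hypothesis and $C(k+1,k)$ give, modulo $O(z^{k+1})$,
\[
\sqrt{|\mu'|}=\sqrt{|\mu|}=\big(\sqrt{|\mu'|}\circ\Phi\big)\det\dd\Phi .
\]
Hence $\det\dd\Phi=1+O(z^k)$. But $\det\dd\Phi=1+ksz^{k-1}+O(z^k)$, so again $s=0$.

\emph{Case (iii).} All points are axial, so $w=0$ on $O$ by Lemma \ref{Ldir}. Thus
\[
\Phi^*\ep=\ep+\big((1+ksz^{k-1})^2-1\big)\dd z^2+O(z^k).
\]
By the hypothesis and $C(k+1,k)$, the metric $\Phi^*\ep$ is a multiple of $\ep$ modulo $O(z^{k+1})$. The tangential components show that the factor is $1+O(z^k)$. The normal component then gives $s=0$, where for $k=1$ we use $1+s>0$.

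This proves the claim. Together with Lemma \ref{Ltan}, it yields
\[
C(0,1)\Rightarrow C(1,1)\Rightarrow C(2,1)\Rightarrow C(2,2)\Rightarrow C(3,2)\Rightarrow\cdots .
\]
So $\ep-\ep'$, $\mu-\Phi^*\mu'$ and $\Phi-\mathrm{id}$ vanish to infinite order at $z=0$. It follows that $\mu-\mu'$ does too. \qed

\section{Recovery in the Interior}\label{glob}

We identify an interior point by the values that the fields $H_F$ take there. This adapts the continuation argument of \cite{LasU}, in the form of the Poisson embedding of \cite{LLS}. The next lemma uses the classical duality argument of Lax and Malgrange; scalar versions are in \cite{LLS,OA}. Write $M^\circ$ for the interior of $M$.

\begin{lemma}\label{Lsep}
Let $\Gamma_0\subset\partial M$ be open and nonempty, and let $y_1\ne y_2$ lie in $M^\circ$. Then $F\mapsto(H_F(y_1),H_F(y_2))$ maps $\Omega^1_c(\Gamma_0)$ onto the sum of the two complexified cotangent spaces.
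\end{lemma}

\begin{proof}
Let $\ell(E,H)=H(y_1)(X_1)+H(y_2)(X_2)$ vanish on all these solutions. We must show that $\ell=0$.

Let $GJ$ be the solution in (F1) with source $J$ and $F=0$. The distribution $V_0:J\mapsto\ell(GJ)$ on $M^\circ$ satisfies $\mathcal PV_0=\ell$. By (F2) it is smooth away from $y_1,y_2$. Take $\chi\in C_c^\infty(M^\circ)$ equal to $1$ near both points, and put
\[
V=(E,H)=\chi V_0-G\big([\mathcal P,\chi]V_0\big).
\]
Then $V$ is smooth near $\partial M$, with $\mathcal PV=\ell$ and $\iota^*H=0$. By \eqref{green},
\[
\int_{\partial M}E\wedge F=\ell(E_F,H_F)=0\qquad\text{for all }F\in\Omega^1_c(\Gamma_0).
\]
So $\iota^*E=0$ on $\Gamma_0$, and by (F3) the support of $V$ lies in $\{y_1,y_2\}$.

Suppose $V\ne0$ near $y_j$. There it is a finite sum of derivatives of the Dirac mass, of some exact order $n\ge0$. Its part of order $n$ corresponds to a nonzero pair $(\hat E(\eta),\hat H(\eta))$ of covector-valued homogeneous polynomials of degree $n$ in $\eta\in\mathbb R^3$. Since $\ell$ has order zero, the terms of order $n+1$ in $\mathcal PV=\ell$ give
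\[
\eta\wedge\hat E=\eta\wedge\hat H=0 .
\]
If $n=0$, the polynomials are constant, so they vanish. If $n\ge1$, apply $\dd$ to the equations. This shows that $\dd\ast_\ep E$ and $\dd\ast_\mu H$ have order at most $1$, so $\langle\eta,\hat E\rangle_\ep=\langle\eta,\hat H\rangle_\mu=0$. Again $\hat E=\hat H=0$, a contradiction. Hence $V=0$ and $\ell=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}\label{pT4}

Call an analytic map $\varphi$ from an open subset of $M^\circ$ into $M'^\circ$ a \emph{match} if
\begin{equation}\label{match}
\varphi^*\ep'=\ep,\qquad \varphi^*\mu'=\mu,\qquad \varphi^*H_F'=H_F\quad\text{for all }F\in\Omega^1_c(\Gamma).
\end{equation}

\emph{A match exists.} By Theorem \ref{T2} or \ref{T3}, the media have the same jet on some disc in $\Gamma$. Boundary normal coordinates are analytic there, so the media coincide in a collar over a smaller disc. In this collar $(E_F-E_F',H_F-H_F')$ solves \eqref{Max} with zero tangential traces. It vanishes by (F3). Thus the identification of the collars is a match.

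\emph{Matches are compatible and injective.} Suppose two matches send $y$ to different points. By Lemma \ref{Lsep} in $M'$, some $H_F'$ vanishes at exactly one of them, which contradicts \eqref{match} at $y$. So the union of all matches is a match $\Psi$, defined on an open set $\mathcal U$. Lemma \ref{Lsep} in $M$ shows in the same way that $\Psi$ is injective.

\emph{The set $\mathcal U$ is all of $M^\circ$.} Let $y_j\in\mathcal U$ converge to $y\in M^\circ$. After passing to a subsequence, $\Psi(y_j)\to y'\in M'$, and the linear isometries $\dd\Psi_{y_j}$ converge to a linear isometry $L$. Then $L^*H'_F(y')=H_F(y)$ for all $F$.

Suppose $y'\in\partial M'$. Choose a nonempty open $\Gamma_0\subset\Gamma$ that does not contain $y'$. For $F\in\Omega^1_c(\Gamma_0)$ the covector $H_F'(y')$ is conormal, so all the $H_F(y)$ lie on one line. This contradicts Lemma \ref{Lsep}. Hence $y'$ is interior.

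Now use the exponential maps of $\ep$ and $\ep'$. For a small fixed radius and large $j$, the map
\[
\exp'_{\Psi(y_j)}\circ\,\dd\Psi_{y_j}\circ\exp_{y_j}^{-1}
\]
is analytic on the geodesic ball of that radius about $y_j$, and this ball contains $y$. The map equals $\Psi$ near $y_j$. By (F2) and analytic continuation it satisfies \eqref{match} on the whole ball, so $y\in\mathcal U$. As $M^\circ$ is connected, $\mathcal U=M^\circ$.

The same argument applies from $M'$ to $M$, and the inverse of a match is a match in the opposite direction. So $\Psi:M^\circ\to M'^\circ$ is a diffeomorphism.

\emph{Extension to the boundary.} The isometry $\Psi$ extends to the metric completions $M$ and $M'$. It preserves the distance $z$ to the boundary, and hence the gradient flow of $z$. In boundary normal coordinates it therefore has the form $(x,z)\mapsto(\psi(x),z)$. Restricting to a level $z>0$ shows that $\psi$ is a diffeomorphism. So $\Psi$ is a diffeomorphism up to the boundary.

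Finally, \eqref{match} gives $\psi^*F=F$ for all $F\in\Omega_c^1(\Gamma)$. Given $x\in\Gamma$, take $F$ with $F(x)\neq0$ and arbitrarily small support. Then $\psi(x)\in\operatorname{supp}F$, so $\psi(x)=x$. \qed

\end{document}
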